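\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=1.3in,bottom=1.4in,left=1.1in,right=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\germ}{\mathcal{G}_\infty}
\newcommand{\boldhead}[1]{\bigskip\noindent{\bfseries #1}\par\nopagebreak\noindent\ignorespaces}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}

\title{The ordered sets on which the group of germs acts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
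\maketitle

\begin{abstract}
Mann proved that the group $\germ$ of germs at infinity of increasing homeomorphisms of $\R$ cannot act nontrivially on the line. We replace the line by an arbitrary linearly ordered set $X$, and show that a nontrivial action forces the completion of $X$ to contain a hyperreal line. This is sharp, since every hyperreal line carries a faithful action. The method classifies the orbits of all such actions, and so all left orders on $\germ$ and on $\Homeo_+(\R)$. It also shows that minimal actions of $\germ$ on connected ordered sets correspond to Q-point ultrafilters, so that their existence is independent of ZFC.
\end{abstract}

\section{Introduction}

\begin{definition}
An \emph{ordered set} is a set with a linear order. An \emph{action} on an ordered set is an action by order-preserving bijections.
\end{definition}

A group is left-orderable exactly when it acts faithfully on some ordered set. For a countable group this set can be taken to be $\R$; see \cite{DNR}. For an uncountable group one has to ask how large the ordered set must be.

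Write $H=\Homeo_+(\R)$, let $N\subset H$ consist of the homeomorphisms that are the identity near $+\infty$, and let $\germ=H/N$ be the group of germs at infinity. This group has cardinality $\mathfrak c=|\R|$. It is simple, by Fine and Schweigert \cite{FS}, and left-orderable, by an argument of Navas. Both facts are proved in \cite{Mann}, whose main result is the following.

\begin{theorem}[Mann \cite{Mann}]\label{mann thm}
Every action of $\germ$ on $\R$ is trivial.
\end{theorem}

Mann later used automatic continuity, which for $H$ is due to Rosendal and Solecki \cite{RS}, to show that every homomorphism from a group of germs of homeomorphisms to a separable topological group is trivial \cite{MannAC}. These theorems leave open which ordered sets do carry an action of $\germ$, and what the actions are. We address both questions. The basic examples come from ultrapowers.

\begin{definition}
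Let $u$ be an ultrafilter on a countably infinite set $D$. The ordered set $\R_u$ consists of the functions $D\to\R$, identified and compared according to their values on members of $u$. The ordered set $\Q_u$ is defined in the same way. When $u$ is free (that is, nonprincipal) we call $\R_u$ a \emph{hyperreal line}. A point of $\R_u$ is \emph{infinite} if it exceeds every real number.
\end{definition}

The group $H$ acts on $\R_u$ by composition, and $N$ fixes the infinite points. Thus $\germ$ acts on the infinite points, and we may let it fix all the others. Our main theorem says that these examples cannot be avoided. Here $\overline X$ denotes the Dedekind completion of $X$.

\begin{theorem}\label{main thm}
If $\germ$ acts nontrivially on an ordered set $X$, then there is a free ultrafilter $u$ on $\N$ such that $\overline X$ contains an order-isomorphic copy of $\R_u$, and $X$ contains one of $\Q_u$. Conversely, $\germ$ acts faithfully on every hyperreal line.
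\end{theorem}

So a complete ordered set has a subset on which $\germ$ acts nontrivially if and only if it contains a hyperreal line. In particular we obtain the following.

\begin{corollary}\label{size cor}
An ordered set on which $\germ$ acts nontrivially contains $\mathfrak c$ pairwise disjoint infinite intervals, and a copy of every ordered set of cardinality at most $\aleph_1$. Hence $\germ$ has no nontrivial action on the long line, on the lexicographically ordered plane, or on any Suslin or Aronszajn line.
\end{corollary}

\begin{proof}
For each $r\in\R$, the points of $\Q_u$ infinitely close to $r$ form an infinite interval, and these intervals are disjoint. By countable saturation of ultrapowers, for any countable sets $A<B$ in $\Q_u$ there is a point strictly between them. Transfinite induction therefore embeds any ordered set of cardinality at most $\aleph_1$. None of the listed examples contains the ordinal $\omega_1+1$.
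\end{proof}

\boldhead{Existence vs.\ classification}
It is pointed out in \cite{Mann} that the proof of orderability gives no picture of a left order on $\germ$. For $H$, Muliarchyk \cite{Mul} characterized the closure of the set of dynamical-lexicographic orders, and showed that there are orders outside it. The space of left orders of $\germ$ is also a subject of the recent preprint \cite{Cha}. Our proof of Theorem \ref{main thm} leads to a list of all the orders on both groups.

Let $G$ be $H$ or $\germ$. Pointwise comparison makes $G$ a lattice-ordered group. We write $\vee$ and $\wedge$ for maximum and minimum, and $|g|=g\vee g^{-1}$.

\begin{definition}
A subgroup $C\subset G$ is \emph{solid} if $g\in C$ and $|h|\le|g|$ imply $h\in C$. A \emph{flag over} a solid subgroup $C_0$ is a maximal chain in the set of solid subgroups that contain $C_0$. A \emph{jump} of the flag is a pair $C\subsetneq C'$ of consecutive members. A \emph{signed flag} is a flag with a sign $\pm$ attached to each jump.
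\end{definition}

For each jump, the pointwise order induces a linear order on $C'/C$. Reversing it at the negative jumps and comparing lexicographically gives an invariant order on $G/C_0$; details are in Section \ref{class sec}. This construction works in any lattice-ordered group. For our two groups it turns out to be the only one.

\begin{theorem}\label{class thm}
Let $G$ be $\germ$ or $\Homeo_+(\R)$, acting on an ordered set $X$, and let $x\in X$.
\begin{enumerate}[i)]
\item The stabilizer $G_x$ is solid, and the order on the orbit $Gx=G/G_x$ is given by a unique signed flag over $G_x$.
\item For each jump, $C'/C$ with its induced order is isomorphic to an orbit of $C'$ in some $\overline{\R_u}$. If $G=\germ$, then $u$ is free and the orbit lies in the completion of the set of infinite points.
\end{enumerate}
In particular, left orders on $G$ are in bijection with signed flags over the trivial subgroup.
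\end{theorem}

Minimal actions have a more concrete description. A free ultrafilter $u$ on $\N$ is a \emph{Q-point} if, for each partition of $\N$ into finite sets, some member of $u$ meets every piece at most once. Let $L_u\subset\R_u$ be the set of classes of sequences tending to $+\infty$.

\begin{theorem}\label{minimal thm}
Up to isomorphism and reversal of the order, the actions of $\germ$ on connected ordered sets with more than one point and with all orbits dense are exactly the actions on $\overline{L_u}$, where $u$ is a Q-point. The action determines $u$ up to a permutation of $\N$.
\end{theorem}

Q-points exist under the continuum hypothesis, and Miller \cite{Miller} showed that there are none in Laver's model. So the existence of such an action is independent of ZFC.

\boldhead{Further applications}
In Section \ref{circle sec} we reduce actions on circularly ordered sets to actions on ordered sets, so that Theorem \ref{main thm} covers them too. In Section \ref{other sec} a separate short argument shows that $\germ$ acts trivially on every Hausdorff space with a $\pi$-base of cardinality less than $\mathfrak c$. This bound is optimal, and the result contains the case of $\germ$ in the theorem of \cite{MannAC}.

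\boldhead{Sources of the method}
Two ideas are taken from \cite{Mann}. One is the use of the Klein bottle relation, which appears there in an example of Rivas. The other is to split a homeomorphism into two pieces with periodic supports, and to use a path to the identity to show that an interval is preserved. The commutator trick in Lemma \ref{factor lemma} is of a kind familiar from automatic continuity \cite{RS,MannAC}. Decomposing an action along a chain of convex subgroups is classical; see \cite{Glass}. The proof in \cite{Mann} relies on Militon's description of actions on $\R$ \cite{Militon}, which we replace by a direct estimate valid on every ordered set (Proposition \ref{dom prop}).

\section{Properties of $H$ and $\germ$}

This section sets up the lattice structure and proves the estimate on which the rest of the paper depends. It ends with a warm-up result that already implies Theorem \ref{mann thm}.

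An ordered set is \emph{complete} if every nonempty subset with an upper bound has a supremum. The completion $\overline X$ adds no endpoints, and each of its points is both a supremum and an infimum of points of $X$. Every action on $X$ extends to $\overline X$. We regard actions of $\germ$ as actions of $H$ in which $N$ acts trivially.

If $g$ acts on $X$, the \emph{component} $I_g(x)$ is the convex hull of $\{g^nx: n\in\Z\}$. It is a single point if $gx=x$. Otherwise $g$ moves all of its points in the same direction. The components of $g$ partition $X$, and they are permuted by anything that commutes with $g$.

\subsection{The lattice structure}\label{lattice sec}

For $f\ge\id$ in $H$, put
$$B_f=\{h\in H: f^{-n}\le h\le f^n\text{ for some }n\ge0\}.$$
This is the smallest solid subgroup containing $f$. A subgroup $C$ is solid if and only if $B_{|g|}\subset C$ for all $g\in C$. Any finite subset $\{g_1,\dots,g_k\}$ of a solid subgroup $C$ lies in $B_f\subset C$, with $f=|g_1|\cdots|g_k|$. In particular $C$ is closed under $\vee$ and $\wedge$. (In the usual terminology, solid subgroups are the convex $\ell$-subgroups.)

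The \emph{truncation} of $h\in H$ by $f$ is
$$h_f=(h\vee f^{-1})\wedge f\in B_f .$$
If $|h|\le f$ near $+\infty$, then $h$ and $h_f$ have the same germ. It follows that the solid subgroups of $\germ$ correspond to the solid subgroups of $H$ containing $N$.

An action of a solid subgroup is a \emph{lattice action} if $(g\vee h)x=\max(gx,hx)$ and $(g\wedge h)x=\min(gx,hx)$ for all $g,h,x$. The action of $H$ on $\R_u$ is one. So is its extension to $\overline{\R_u}$, as one sees by taking suprema and infima. The next observation is immediate from the formula for $h_f$.

\begin{fact}\label{trunc fact}
In a lattice action, if $f\geq\id$ and $fx>x$, then $h$ and $h_f$ either both fix $x$ or move it in the same direction.
\end{fact}

Recall that all homeomorphisms of an open interval that move every point up are conjugate. Given $f\ge\id$ with $f\ne\id$, let $U\subset\R$ be the set of points moved by $f$. On each component of $U$ choose a coordinate that identifies it with $\R$, and $f$ with $t\mapsto t+1$. We use these \emph{$f$-coordinates} for the following notation.
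\begin{itemize}
\item For $s\in\R$, the homeomorphism $f^s$ is $t\mapsto t+s$ on $U$ and the identity elsewhere.
\item $D\subset U$ is the countably infinite set of points with integer coordinate.
\item For $A\subset D$ and $E\subset\R$, we put $A+E=\{d+s: d\in A,\ s\in E\}$.
\item For $h\in B_f$, we put $\|h\|=\sup_{t\in U}|h(t)-t|$.
\end{itemize}
An element of $B_f$ is just a family of increasing homeomorphisms of the components of $U$ with $\|h\|<\infty$. We say that $h$ is \emph{supported in} a set if it is the identity outside that set.

\subsection{Domination}

In a given action, say that $g$ \emph{dominates} $h$ if, for every $x$, the point $hx$ lies in the closed interval with endpoints $g^{-1}x$ and $gx$. By induction, if $g$ dominates each of $h_1,\dots,h_n$, then $g^n$ dominates their product. Say that $g$ \emph{reverses} $a$ if $gag^{-1}=a^{-1}$.

\begin{lemma}\label{klein lemma}
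If $g$ reverses $a$, then $g$ dominates $a$ in every action on an ordered set.
\end{lemma}

\begin{proof}
We may assume $ax\ne x$. The relation shows that $a$ moves $gx$ and $g^{-1}x$ in the direction opposite to that in which it moves $x$. So neither point belongs to $I_a(x)$. They lie on opposite sides of $x$, and hence $I_a(x)$ lies between them.
\end{proof}

\begin{lemma}\label{factor lemma}
Let $h\in B_f$ satisfy $\|h\|\le\frac18$.
\begin{enumerate}[i)]
\item We can write $h=h_1h_2$, with $h_1$ supported in $D+[\frac18,\frac78]$ and $h_2$ supported in $D+[-\frac38,\frac38]$.
\item $h$ is a product of eight elements of $B_f$, each of which is reversed by an element of $B_f$ that is in turn reversed by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=[\frac18,\frac78]$. For $d\in D$, the map $h$ sends $d+[\frac38,\frac58]$ into the interior of $d+E$. So some $h_1$ supported in $D+E$ agrees with $h$ on $D+[\frac38,\frac58]$. Taking $h_2=h_1^{-1}h$ proves i).

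Conjugation by $f^{1/2}$ fixes $f$ and carries $h_2$ to an element supported in $D+E$. For ii) it is therefore enough to write any $c$ supported in $D+E$ as a product of four elements of the required kind.

Every increasing homeomorphism $k$ of a compact interval is a commutator. Indeed, choose $p$ such that $p$ and $kp$ both move all interior points up. Then $kp=qpq^{-1}$ for some $q$. Applying this on each $d+E$ gives $c=c_1c_2c_1^{-1}c_2^{-1}$, with $c_1$ and $c_2$ supported in $D+E$.

Choose $e_1,e_2\in\Homeo_+[0,1]$ so that the intervals $e_i^k(E)$, for $i=1,2$ and $k\ne0$, are disjoint from each other and from $E$. To do so, pick two interlaced bi-infinite sequences of intervals that accumulate only at $0$ and $1$ and share only the term $E$, and let $e_i$ shift the $i$th sequence. Let $r_i\in B_f$ act on each coordinate interval $[n,n+1]$ as a copy of $e_i^{(-1)^n}$. Then $f$ reverses $r_i$. Define
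$$a_i=\prod_{k\in\Z}r_i^k\,c_i^{(-1)^k}\,r_i^{-k}.$$
The factors have disjoint supports and fix $D$, so $a_i\in B_f$. By construction $r_i$ reverses $a_i$ and $a_i^{-1}$. The supports of $a_1$ and $a_2$ meet only in $D+E$, where $a_i$ agrees with $c_i$. Thus $c=a_1a_2a_1^{-1}a_2^{-1}$.
\end{proof}

\begin{proposition}\label{dom prop}
Let $B_f$ act on an ordered set. If $s>0$ and $\|h\|\le s$, then $f^{64s}$ dominates $h$. In particular, $B_f$ preserves every component of $f$ and fixes every fixed point of $f$.
\end{proposition}

\begin{proof}
First let $s=\frac18$. If $f$ reverses $r$ and $r$ reverses $a$, then by Lemma \ref{klein lemma}, $f$ dominates $r^{\pm1}$ and $r$ dominates $a$. So $f$ dominates $a$. Hence $f$ dominates each of the eight factors in Lemma \ref{factor lemma}, and $f^8$ dominates $h$. For general $s$, apply this case to $f^{8s}$, with the coordinates rescaled by $1/(8s)$. The last assertion follows by taking $s$ to be an integer.
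\end{proof}

\subsection{A warm-up: orbits have uncountable cofinality}

\begin{proposition}
In an action of $\germ$ on an ordered set, an orbit with a countable cofinal subset is a single point.
\end{proposition}

\begin{proof}
Suppose that $\{g_nx\}$ is cofinal in the orbit of $x$, where $g_n\in H$. A diagonal argument gives $f>\id$ such that, for each $n$, we have $|g_n|\le f$ near $+\infty$. After truncating, which does not change the germs, we have $\|g_n\|\le1$. By Proposition \ref{dom prop}, the larger of $f^{64}x$ and $f^{-64}x$ is an upper bound for all the $g_nx$. So the orbit has a greatest element, which must be a fixed point.
\end{proof}

Every subset of $\R$ has a countable cofinal subset, so Theorem \ref{mann thm} follows.

\section{Proof of Theorem \ref{main thm}}

Fix $f\ge\id$ with $f\ne\id$, and choose $f$-coordinates. We begin with a model action of $B_f$, and then show that it sits inside every nontrivial action.

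Let $u$ be an ultrafilter on $D$. Let $\xi\in\R_u$ be the class of the inclusion $D\to\R$, and put $Z=I_f(\xi)\subset\R_u$. The points of $Z$ are the classes of the functions $d\mapsto d+s_d$ with $(s_d)$ bounded. The set $Z$ is densely ordered, has no endpoints, and is $B_f$-invariant. We write $\xi+s$ for $f^s\xi$.

An action is \emph{2-homogeneous} if it is transitive on pairs $\alpha<\beta$.

\begin{lemma}\label{interp lemma}
Let $R>0$. Suppose that for each $d$ in a member of $u$ we are given an increasing homeomorphism $k_d$ between two subsets of $d+[-R,R]$, each a finite union of points and closed intervals. Then some $k\in B_f$ extends $k_d$ for all $d$ in a member of $u$. In particular, $B_f$ acts 2-homogeneously on $Z$.
\end{lemma}

\begin{proof}
Take an integer $m>2R+2$, and pass to a member of $u$ whose points have coordinates in one residue class modulo $m$. The intervals $d+[-R-1,R+1]$ are then disjoint. Extend each $k_d$ to a homeomorphism of the corresponding interval, and let $k$ be the identity elsewhere.
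\end{proof}

\begin{proposition}[Local model]\label{model prop}
Let $B_f$ act on a complete ordered set $X$, and suppose $fx>x$. Then, for some ultrafilter $u$ on $D$, there is a strictly increasing $B_f$-equivariant map $\phi:Z\to I_f(x)$. If $N\cap B_f$ acts trivially on $X$, then $\xi$ is infinite, and so $u$ is free.
\end{proposition}

The ultrafilter is supplied by the next lemma, whose proof we postpone. Put $J=[-\frac38,\frac38]$.

\begin{lemma}\label{fixed lemma}
In the setting of Proposition \ref{model prop}, there is an ultrafilter $u$ on $D$ such that the group
$$S=\{h\in B_f: h\text{ fixes }A+J\text{ pointwise for some }A\in u\}$$
fixes a point $p\in I_f(x)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{model prop} given Lemma \ref{fixed lemma}]
We claim that, for $h\in B_f$,
\begin{equation}\label{bound}
h(\xi+\tfrac38)<\xi+\tfrac58\quad\Longrightarrow\quad hp<fp.
\end{equation}
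The hypothesis says that $h(d+J)$ lies to the left of $d+1+J$ for all $d$ in a member of $u$. By Lemma \ref{interp lemma} there is $k\in B_f$ that, for all $d$ in a member of $u$, agrees with $h$ on $d+J$ and with the identity on $d+1+J$. Then $k^{-1}h$ and $f^{-1}kf$ belong to $S$. Therefore $hp=kp<kfp=fp$, as claimed.

For $\zeta\in Z$, define
$$\phi(\zeta)=\sup\{hp: h\in B_f,\ h(\xi+\tfrac38)\le\zeta\}.$$
This set contains $f^{-n}p$ for large $n$. If $\zeta\le\xi+n$, then \eqref{bound} applied to $f^{-n}h$ shows that it is bounded above by $f^{n+1}p$. So $\phi(\zeta)$ is a well-defined point of $I_f(x)$. The map $\phi$ is nondecreasing and equivariant. Moreover $\phi(f\xi)=f\phi(\xi)>\phi(\xi)$. By 2-homogeneity, $\phi$ is strictly increasing.

Finally, suppose that $\xi\le r$ for a real number $r$. Choose $k\in N$ with $k\ge\id$ that moves every point of $(-\infty,r]$. Then $k\wedge f\in N\cap B_f$ moves $\xi$, and so it moves $\phi(\xi)$. This proves the last assertion.
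\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Suppose that $g\in H$ moves $x\in X$. By Proposition \ref{dom prop}, so does $f=|g|$. Since $\R_u$ and $\Q_u$ are isomorphic to their reverses, we may assume $fx>x$. Proposition \ref{model prop} embeds $Z$ in $\overline X$, with $u$ free. The classes of the functions $d\mapsto d+s_d$ with $s_d\in(0,1)$ form a copy of $\R_u$ in $Z$.

Next choose disjoint nondegenerate closed intervals in $\R$, arranged in the order type of $\Q$. Passing to the ultrapower gives such a family in $\R_u$, and hence in $\overline X$, arranged in the order type of $\Q_u$. Each of these intervals of $\overline X$ contains a point of $X$. So $\Q_u$ embeds in $X$.

Conversely, a hyperreal line has infinite points, and the germ of $t\mapsto t+1$ moves them. The action described in the introduction is thus nontrivial. It is faithful because $\germ$ is simple.
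\end{proof}

We now supply the missing proof.

\begin{proof}[Proof of Lemma \ref{fixed lemma}]
The group $B_f$ preserves $I=I_f(x)$. For rational $s>0$, the element $f^s$ moves every point of $I$ up, since one of its positive powers is a positive power of $f$. Call a convex subset of $I$ \emph{thick} if it contains both $z$ and $f^sz$, for some point $z$ and some rational $s>0$.

\medskip\noindent\emph{Step 1: an element with a thick component.}
Write $f^{1/8}=h_1h_2$ as in Lemma \ref{factor lemma}. If $h_2x\ge f^{1/16}x$, then $I_{h_2}(x)$ is thick. If not, then
$$h_2x<f^{1/16}x<f^{1/8}x=h_1(h_2x),$$
and $I_{h_1}(h_2x)$ is thick. Take $c=h_2$ in the first case and $c=f^{-1/2}h_1f^{1/2}$ in the second. Then $c$ is supported in $D+J$ and has a thick component $I_c(y)\subset I$.

\medskip\noindent\emph{Step 2: the ultrafilter.}
If $a$ and $b$ commute, then $I_a(y)$ and $I_b(y)$ are nested, and both elements preserve the larger one. Indeed, if $b$ preserves $I_a(y)$, then $I_b(y)\subset I_a(y)$. Otherwise $b$ moves $I_a(y)$ off itself, so $I_a(y)$ lies between $b^{-1}y$ and $by$. In that case $ay\in I_b(y)$, and $a$ preserves $I_b(y)$.

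For $A\subset D$, let $c_A$ be equal to $c$ on $A+J$ and to the identity elsewhere. These elements commute. Given a partition $D=A_1\sqcup\dots\sqcup A_k$, the largest of the components $I_{c_{A_i}}(y)$ is preserved by every $c_{A_j}$, and hence by their product $c$. So it contains $I_c(y)$ and is thick.

Call $A\subset D$ \emph{small} if it has no subset $A'$ for which $I_{c_{A'}}(y)$ is thick. We have shown that $D$ is not a finite union of small sets. Hence there is an ultrafilter $u$ on $D$ containing no small set.

\medskip\noindent\emph{Step 3: a bounded orbit.}
Let $h\in S$ fix $A+J$ pointwise, where $A\in u$. Choose $A'\subset A$ such that $Y=I_{c_{A'}}(y)$ is thick, say $z,f^{2s}z\in Y$ with $s>0$ rational. Using $f$-coordinates, put $h_t=(1-t)\id+th$ for $t\in[0,1]$. Each $h_t$ lies in $B_f$ and fixes $A+J$ pointwise, so it commutes with $c_{A'}$. Write
$$h=k_n\cdots k_1,\qquad k_j=h_{j/n}\,h_{(j-1)/n}^{-1}.$$
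For large $n$ we have $\|k_j\|=\|h\|/n\le s/64$. Proposition \ref{dom prop} then gives
$$k_j(f^sz)\in[z,f^{2s}z]\subset Y.$$
Since $k_j$ permutes the components of $c_{A'}$, it preserves $Y$. Therefore $hy\in Y$.

All powers of $c_{A'}$ have norm at most $1$, so $Y\subset[f^{-64}y,f^{64}y]$ by Proposition \ref{dom prop}. This interval does not depend on $h$. Thus the orbit $Sy$ is bounded in $I$, and $p=\sup Sy$ is fixed by $S$.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{class thm}}\label{class sec}

We first spell out the order given by a signed flag. It uses the following classical result of Holland \cite{Holland} and Conrad \cite{Conrad}; see also \cite{Glass}.

\begin{fact}\label{prime fact}
Let $C$ be a maximal proper solid subgroup of a lattice-ordered group $C'$. Declare $gC\le hC$ if $g\le hc$ for some $c\in C$. This is a linear order on $C'/C$, and $C'$ acts on it by a lattice action.
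\end{fact}

We call this the \emph{natural order}. It is the only order on $C'/C$ giving a lattice action, because in such an action $gC>C$ holds exactly when $g\vee\id\notin C$.

By maximality, a flag over $C_0$ contains $C_0$ and $G$, and is closed under unions and intersections. So each $g\notin C_0$ lies in $C'\setminus C$ for exactly one jump. Maximality also shows that Fact \ref{prime fact} applies to every jump. Given signs, let $P$ be the set of those $g\notin C_0$ for which, at the jump of $g$, either the sign is $+$ and $gC>C$, or the sign is $-$ and $gC<C$. Then $P$ is a semigroup, $C_0PC_0=P$, and $G=P\sqcup C_0\sqcup P^{-1}$. The order given by the signed flag is defined by $gC_0<hC_0$ if $g^{-1}h\in P$.

To prove the converse, we turn the local model into a projection. Suppose that $B_f$ acts on an ordered set $Y$ and that $fy>y$. Apply Proposition \ref{model prop} to $\overline Y$, write $Z_f$ for $Z$, and define
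$$\Pi_f:I_f(y)\to\overline{Z_f},\qquad\Pi_f(z)=\sup\{\zeta\in Z_f:\phi(\zeta)\le z\}.$$
This is well defined, because $\phi(Z_f)$ is $f$-invariant and hence unbounded in both directions in $I_f(y)$. It is nondecreasing and $B_f$-equivariant. If instead $fy<y$, we do the same with the reversed order on $Y$, and obtain a nonincreasing map. In both cases put $\gamma_f=\Pi_f(y)$. Note that $\overline{Z_f}$ is a convex subset of some $\overline{\R_u}$, and that $f\gamma_f>\gamma_f$.

\begin{lemma}\label{solid lemma}
If a solid subgroup of $H$ acts on an ordered set, then all point stabilizers are solid.
\end{lemma}

\begin{proof}
Suppose $gy=y$, and put $f=|g|$. If $f$ moved $y$, then $g$ would fix $\gamma_f$. So would $f=g\vee g^{-1}$, which is impossible. Thus $fy=y$, and $B_f$ fixes $y$ by Proposition \ref{dom prop}.
\end{proof}

A \emph{block} of an action is a nonempty convex set $W$ such that each translate of $W$ is either equal to $W$ or disjoint from it. A transitive action on a set with more than one point is \emph{primitive} if its only blocks are the points and the whole set.

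\begin{lemma}\label{block lemma}
Let a group act on an ordered set $I$, and 2-homogeneously on a densely ordered set $Z$ without endpoints. Then a monotone equivariant map $\Pi:I\to\overline Z$ is constant on every block $W\ne I$.
\end{lemma}

\begin{proof}
Suppose that $\Pi(z)<\alpha<\beta<\Pi(z')$, with $z,z'\in W$ and $\alpha,\beta\in Z$. Given $w\in I$, choose a group element $k$ such that both $\Pi(w)$ and $\Pi(z)$ lie between $k\alpha$ and $k\beta$. Then $w$ and $z$ lie between $kz$ and $kz'$, so they belong to $kW$. Hence $kW=W$ and $w\in W$. This shows $W=I$.
\end{proof}

\begin{proposition}\label{prim prop}
Let a solid subgroup $K\subset H$ act primitively on $Y$. After possibly reversing its order, $Y$ is isomorphic to an orbit of $K$ in some $\overline{\R_u}$. In particular, the action is then a lattice action. If $N\subset K$ acts trivially, then $u$ is free and the orbit lies in the completion of the set of infinite points.
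\end{proposition}

\begin{proof}
Fix $y\in Y$. Call $f\in K$ \emph{active} if $f\ge\id$ and $fy\ne y$. By Proposition \ref{dom prop}, active elements exist, and every element of $K$ above an active one is active. For each active $f$, choose $\Pi_f$ as above, and let $W_f\subset I_f(y)\subset Y$ be its fiber through $y$. This is a block for $B_f$, and it contains neither $fy$ nor $f^{-1}y$.

We claim that $W_f$ is a block for all of $K$. Let $h\in K$ and put $g=f\vee|h|$. Then $g$ is active, $f,h\in B_g$, and $I_f(y)\subset I_g(y)$. There are two cases.

\medskip\noindent\emph{Case 1: $f$ fixes $\gamma_g$.}
Then $\Pi_g$ is constant on $I_f(y)$, and so on $W_f$. The element $g=f\vee h\vee h^{-1}$ moves $\gamma_g$. Since the action on $\overline{Z_g}$ is a lattice action, $h$ must move $\gamma_g$. Therefore $hW_f$ is disjoint from $W_f$.

\medskip\noindent\emph{Case 2: $f$ moves $\gamma_g$.}
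It suffices to show that $W_f=W_g$, since $W_g$ is a block for $B_g$ and $h\in B_g$. The convex set $W_g$ contains neither $fy$ nor $f^{-1}y$, so it is a proper block for $B_f$ in $I_f(y)$. Lemma \ref{block lemma}, applied to $\Pi_f$, gives $W_g\subset W_f$.

For the other inclusion, let $Z'=Z_g\cap I_f(\gamma_g)$. The map $\Pi_g$ sends $I_f(y)$ into $I_f(\gamma_g)=\overline{Z'}$. We check that $B_f$ is 2-homogeneous on $Z'$. Given $\alpha<\beta$ and $\alpha'<\beta'$ in $Z'$, some $k\in B_g$ sends the first pair to the second. For large $n$ we have $f^{-n}\alpha\le\alpha'\le f^n\alpha$ and $f^{-n}\beta\le\beta'\le f^n\beta$. So the truncation $k_{f^n}\in B_f$ also sends the first pair to the second. Now Lemma \ref{block lemma}, applied to $\Pi_g$, gives $W_f\subset W_g$.

\medskip
This proves the claim. By primitivity, $W_f=\{y\}$ for every active $f$. Hence an element of $B_f$ fixes $y$ if and only if it fixes $\gamma_f$.

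Fix an active $f$, and reverse the order of $Y$ if necessary so that $fy>y$. Let $h\in K$, and again put $g=f\vee|h|$. Since $f\ge\id$ moves $y$, we have $f\gamma_g>\gamma_g$. So $\Pi_g$, like $\Pi_f$, is nondecreasing. Consequently every element of $B_g$ moves $y$ and $\gamma_g$ in the same direction, or fixes both. The same holds for $B_f$ and $\gamma_f$. Together with Fact \ref{trunc fact}, this gives
$$hy>y\iff h\gamma_g>\gamma_g\iff h_f\gamma_g>\gamma_g\iff h_fy>y\iff h_f\gamma_f>\gamma_f\iff h\gamma_f>\gamma_f,$$
and likewise with $<$ in place of $>$. In the last term, $h$ acts on the set $\overline{\R_u}$ containing $\overline{Z_f}$. Thus $hy\mapsto h\gamma_f$ is a well-defined equivariant order isomorphism from $Y$ to $K\gamma_f$. The final assertion follows from that of Proposition \ref{model prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class thm}]
By Section \ref{lattice sec} we may work with $G=H$. The stabilizer $G_x$ is solid by Lemma \ref{solid lemma}.

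Let $\mathcal C$ be the set of subgroups $C\supset G_x$ such that $Cx$ is convex in $Gx$. These are the stabilizers of the blocks of $Gx$ through $x$. They form a chain: if $g\in C\setminus C'$, then $C'x$ lies between $g^{-1}x$ and $gx$, so $C'\subset C$. The chain contains $G_x$ and $G$, and is closed under unions and intersections. For $C\in\mathcal C$ the set $G/C$ inherits an invariant order from $Gx$, so $C$ is solid by Lemma \ref{solid lemma}.

Let $C\subsetneq C'$ be consecutive in $\mathcal C$. Then $C'$ acts primitively on $C'/C$. By Proposition \ref{prim prop}, either the inherited order or its reverse makes this a lattice action, isomorphic to an orbit as in ii). Attach the sign $+$ or $-$ accordingly.

No solid subgroup $K$ lies strictly between $C$ and $C'$. To see this, let $C\subset K\subset C'$, and use the order on $C'/C$ that gives a lattice action. Suppose $k_1C\le gC\le k_2C$, with $k_i\in K$ and $g\in C'$. The element $g'=(g\vee k_1)\wedge k_2$ lies between $k_1\wedge k_2$ and $k_2$, so it belongs to $K$. Also $g'C=gC$, whence $g\in K$. Thus $K/C$ is convex, so $K\in\mathcal C$, and $K$ is $C$ or $C'$.

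Now let $K\supset G_x$ be a solid subgroup comparable with all members of $\mathcal C$. The union of the members below $K$ and the intersection of the members above $K$ are either equal or consecutive in $\mathcal C$. In both cases $K\in\mathcal C$. Hence $\mathcal C$ is a flag. With the signs chosen above it gives the order on $Gx$, since the direction in which $g$ moves $x$ is read off at the jump of $g$.

Finally, the members of any signed flag giving this order belong to $\mathcal C$. By maximality that flag equals $\mathcal C$, and the order determines its signs. A left order on $G$ is an invariant order on $G/\{\id\}$, so the last statement follows.
\end{proof}

\begin{remark}
For a dense sequence $(t_n)$ of distinct points of $\R$, the pointwise stabilizers of the sets $\{t_1,\dots,t_n\}$, $n\geq0$, together with the trivial subgroup, form a flag in $H$. Choosing signs gives the familiar lexicographic orders on $H$. Theorem \ref{class thm} also shows that a subgroup of $H$ or $\germ$ is convex for some left order exactly when it is solid, because every chain of solid subgroups extends to a flag.
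\end{remark}

\subsection{Minimal actions}

Let $T(t)=t+1$. For a free ultrafilter $u$ on $\N$, let $\xi_u\in L_u$ be the class of the sequence $(n)$.

\begin{lemma}\label{Q lemma}
If $u$ is a Q-point, then $\germ$ acts 2-homogeneously on $L_u$. If $u$ is not a Q-point, then the action on the orbit of $\xi_u$ is not primitive.
\end{lemma}

\begin{proof}
Suppose that $u$ is a Q-point. Let $\alpha<\beta$ in $L_u$ be represented by sequences $\alpha_n<\beta_n$ tending to infinity. Choose $0=n_0<n_1<\cdots$ such that $\beta_n<\alpha_m$ whenever $n<n_k$ and $m\ge n_{k+1}$. Some $A\in u$ meets each interval $[n_k,n_{k+1})$ at most once, and meets these intervals only for $k$ of one parity. For $n<m$ in $A$ we then have $\alpha_n<\beta_n<\alpha_m$. So some $g\in H$ satisfies $g(n)=\alpha_n$ and $g(n+\frac12)=\beta_n$ for all $n\in A$. It sends $(\xi_u,\xi_u+\frac12)$ to $(\alpha,\beta)$.

Suppose instead that a partition into finite sets witnesses that $u$ is not a Q-point. Let $\Sigma\subset L_u$ be the set of classes of sequences that tend to infinity and are constant on each piece. This set is invariant. It misses $[\xi_u,\xi_u+\frac12]$, because for such a sequence $(\sigma_n)$ the set $\{n:n\le\sigma_n\le n+\frac12\}$ meets each piece at most once. The points of the orbit of $\xi_u$ that have the same elements of $\Sigma$ below them as $\xi_u$ therefore form a block $W$ containing $\xi_u$ and $\xi_u+\frac12$. Let $\sigma_n$ be one more than the maximum of the piece containing $n$, and choose $g\in H$ with $g(n)>\sigma_n$ for all $n$. Then $g\xi_u\notin W$.
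\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal thm}]
If $u$ is a Q-point, then $\overline{L_u}$ is complete and densely ordered, hence connected. All its orbits are dense by 2-homogeneity.

Conversely, let $\germ$ act on a connected ordered set $X$ with more than one point and with all orbits dense. Then $X$ is complete, densely ordered and without endpoints, so it is the completion of any orbit.

Every orbit is primitive. Otherwise it has a proper block $W$ containing two points $w<w'$, and we may assume that $W$ is bounded above. Put $b=\sup W\in X$, and choose $g$ with $w<gb<w'$. Then $gW$ meets $W$, so $gW=W$. This gives $gb=b\ge w'$, a contradiction.

Since $\germ$ is simple, $T$ moves some point, and after reversing the order if necessary it moves that point up. Apply Proposition \ref{model prop} with $f=T$ and $D=\Z$. As $\xi$ is infinite, we may regard $u$ as a free ultrafilter on $\N$, with $\xi=\xi_u$. Put $y=\phi(\xi_u)$. By Proposition \ref{prim prop}, the action on the orbit of $y$ is a lattice action for the given order or its reverse. It is the given order, because $T\geq\id$ and $Ty>y$. For $h\in H$, Fact \ref{trunc fact} yields
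$$hy>y\iff h_Ty>y\iff h_T\xi_u>\xi_u\iff h\xi_u>\xi_u,$$
and likewise for $<$. So the orbit of $y$ is isomorphic to that of $\xi_u$. By Lemma \ref{Q lemma}, $u$ is a Q-point and this orbit is $L_u$. Hence $X\cong\overline{L_u}$.

It remains to prove uniqueness. A permutation of $\N$ carrying $v$ to $u$ induces an isomorphism $L_v\cong L_u$. Conversely, let $u$ and $v$ be Q-points, and suppose that an equivariant monotone bijection $\overline{L_u}\to\overline{L_v}$ sends $\xi_u$ to $\gamma$. Then $\gamma$ and $\xi_u$ have the same stabilizer. In particular $T\gamma>\gamma$, so some $\eta\in L_v$ satisfies $\eta\le\gamma<\eta+1$. Taking integer parts, we find $m\in L_v$, represented by natural numbers $m_n\to\infty$, with $m\le\gamma<m+1$. Since $v$ is a Q-point, $n\mapsto m_n$ is injective on a member of $v$.

Suppose $\gamma\ne m$, and choose $\alpha,\beta\in L_v$ with $m<\alpha<\gamma<\beta<m+1$. Working separately in the intervals $[m_n,m_n+1]$, we can build $g\in H$ that fixes all integers and sends $\alpha$ to $\beta$. It fixes $\xi_u$ and moves $\gamma$, which is impossible. So $\gamma=m$.

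Given $A\subset\N$, choose $g\in H$ whose set of fixed points in $\N$ is $A$. Then
$$A\in u\iff g\xi_u=\xi_u\iff gm=m\iff\{n:m_n\in A\}\in v.$$
So $u$ is the image of $v$ under a map that is injective on a member of $v$. Shrink this member so that both it and its image have infinite complement. The restricted map then extends to a permutation of $\N$.
\end{proof}

\subsection{Circularly ordered sets}\label{circle sec}

Mann also showed that $\germ$ has no nontrivial orientation-preserving action on $S^1$ \cite{Mann}. The next proposition extends Theorems \ref{main thm} and \ref{class thm} to all circularly ordered sets.

\begin{proposition}
An action of $H$ or $\germ$ that preserves a circular order on a set $X$ also preserves a linear order inducing that circular order.
\end{proposition}

\begin{proof}
It suffices to treat $H$. Cut $X$ at a point, order $\widetilde X=\Z\times X$ lexicographically, and let $z$ be the shift. Each $g\in H$ lifts to an automorphism of $\widetilde X$ commuting with $z$, uniquely up to a power of $z$. As for the circle, lifts have translation numbers. These are conjugation invariant and homogeneous, increase by $1$ under multiplication by $z$, and vanish exactly on the lifts with a fixed point in the completion of $\widetilde X$.

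Every $g\in H$ is conjugate to $g^2$, as one sees on each component of the set of points it moves. So its lifts have integer translation numbers, and exactly one lift $\sigma(g)$ has a fixed point in the completion. By uniqueness, if $g$ reverses $a$, then $\sigma(g)$ reverses $\sigma(a)$.

Let $f\ge\id$ be nontrivial, and let $p$ be a fixed point of $\sigma(f)$. Linear interpolation, as in Step 3 above, writes any $h\in B_f$ as a product of elements of norm at most $\frac18$. By Lemmas \ref{factor lemma} and \ref{klein lemma}, $h$ is therefore a product of elements $a$ with $\sigma(a)p=p$. So $h$ has a lift fixing $p$, and this lift is $\sigma(h)$. It follows that $\sigma$ is a homomorphism on $B_f$. Any two elements of $H$ lie in a common $B_f$, so $\sigma$ is a homomorphism on $H$.

Since $\sigma(g)$ has a fixed point and commutes with $z$, we have $\sigma(g)y<zy$ for all $y$. Thus the orbits of $\sigma(H)$ are bounded, and the supremum $q$ of one of them is a global fixed point. The invariant set $\widetilde X\cap[q,zq)$ projects bijectively to $X$ and gives the required order.
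\end{proof}

\section{Other spaces on which $\germ$ does not act}\label{other sec}

We finish with a bound that needs no order on the space. The idea is to count commuting nonabelian subgroups. It goes back to McKenzie \cite{McKenzie} for symmetric groups, and Akhmedov \cite{Akhmedov} used it for homeomorphism groups of compact metric spaces. Recall that a \emph{$\pi$-base} is a family of nonempty open sets such that every nonempty open set contains one of them.

\begin{theorem}\label{pi thm}
If a Hausdorff space $X$ has a $\pi$-base of cardinality less than $\mathfrak c$, then every action of $\germ$ on $X$ by homeomorphisms is trivial.
\end{theorem}

\begin{proof}
A nontrivial action is faithful, by simplicity. Fix noncommuting $a,b\in\Homeo_+[0,1]$, and a family of $\mathfrak c$ infinite subsets of $\N$ with pairwise finite intersections. For $A$ in this family, let $a_A$ and $b_A$ be the germs given by copies of $a$ and $b$ on the intervals $[n,n+1]$ with $n\in A$, and by the identity elsewhere. Then $a_A$ commutes with $b_{A'}$ if and only if $A\ne A'$.

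For each $A$, choose a nonempty open set $O$ such that $a_Ab_AO$ and $b_Aa_AO$ are disjoint. Then choose members of the $\pi$-base, in this order:
\begin{gather*}
U_2\subset a_Ab_AO,\qquad U_1\subset a_A^{-1}U_2,\qquad U_0\subset b_A^{-1}U_1,\\
V_2\subset b_Aa_AU_0,\qquad V_1\subset b_A^{-1}V_2,\qquad V_0\subset a_A^{-1}V_1.
\end{gather*}
We have $V_0\subset U_0\subset O$, so $U_2\cap V_2=\emptyset$. There are fewer than $\mathfrak c$ possible six-tuples, so two sets $A\ne A'$ yield the same one. But then
$$a_Ab_{A'}V_0\subset a_AU_1\subset U_2\qquad\text{and}\qquad b_{A'}a_AV_0\subset b_{A'}V_1\subset V_2,$$
although $a_A$ and $b_{A'}$ commute. This is a contradiction.
\end{proof}

The bound cannot be improved, since $\germ$ acts freely on itself, a discrete space of cardinality $\mathfrak c$. By Guran's theorem \cite{Guran}, a separable Hausdorff topological group embeds in a product of second countable groups, and each factor acts on itself by translations. So Theorem \ref{pi thm} includes the triviality of homomorphisms from $\germ$ to separable groups.

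\end{document}
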